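# A short proof of the Andreatta–Iovita crystalline comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Andreatta–Iovita comparison theorem for crystalline local systems on smooth $p$-adic formal schemes, with filtration, Frobenius and Galois action, and its application to smooth proper schemes. One explicit filtered homotopy replaces the Andreatta–Brinon acyclicity theorem. In the proper case, an elementary lemma replaces Poincaré duality, the primitive comparison theorem and Banach–Colmez spaces.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$ and $K=W[1/p]$, and let $M\subset\bar K$ be a finite extension of $K$. Let $X$ be a smooth $p$-adic formal scheme of finite type over $W$. Let $L$ be a lisse sheaf of finite free $\mathbf Z_p$-modules on the generic fibre $X_M$.

Let $v:\mathfrak X\to X_{\text{ét}}$ be Faltings' site over $\bar K$, with period sheaves $\mathbb B\subset\mathcal O\mathbb B$. These are written $\mathbb B^\nabla_{\rm cris}\subset\mathbb B_{\rm cris}$ in [AI], and are recalled in §2. We may assume that $M/K$ is totally ramified, since a finite unramified extension of $W$ does not change the topos of $\mathfrak X$. Put
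$$\mathcal D=v_*(L\otimes\mathcal O\mathbb B),\qquad \mathrm{Fil}^r\mathcal D=v_*(L\otimes \mathrm{Fil}^r\mathcal O\mathbb B),\qquad D=\mathcal D^{G_M}.$$
Thus $\mathcal D$ and $D$ are the sheaves $\mathbb D^{\rm geo}_{\rm cris}(L)$ and $\mathbb D^{\rm ar}_{\rm cris}(L)$ of [AI].

The sheaf $L$ is *crystalline* if $D=E_0[1/p]$ for a coherent sheaf $E_0$ and the map $D\otimes_{\mathcal O_X}\mathcal O\mathbb B\to L\otimes\mathcal O\mathbb B$ is an isomorphism. In that case $D$ is a filtered $F$-isocrystal, and $H^i_{\rm cris}(X_k,\mathcal D)$ denotes $H^i(X,\mathcal D\otimes\Omega^\bullet_X)$ with its crystalline Frobenius.

**Theorem A** ([AI, Theorem 1.4 and §3.3]). *For crystalline $L$ there are natural $B_{\rm cris}$-linear isomorphisms*
$$H^i(\mathfrak X,L\otimes\mathbb B)\cong H^i_{\rm cris}(X_k,\mathcal D).$$
*They commute with Frobenius and $G_M$, and form an isomorphism of $\delta$-functors of $L[1/p]$. For every $r\in\mathbf Z$ there are compatible isomorphisms*
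$$H^i(\mathfrak X,L\otimes\mathrm{Fil}^r\mathbb B)\cong H^i(X,\mathrm{Fil}^{r-\bullet}\mathcal D\otimes\Omega_X^\bullet).$$

**Theorem B** ([AI, Theorem 1.5 and §3.4]). *Suppose moreover that $X$ and $L$ come from a smooth proper $W$-scheme. Then there is an isomorphism of $\delta$-functors*
$$H^i_{\text{ét}}(X_{\bar K},L)\otimes_{\mathbf Z_p}B_{\rm cris}\cong H^i_{\rm cris}(X_k,D)\otimes_KB_{\rm cris}$$
*respecting Frobenius, $G_M$ and the filtrations.*

The filtration on the right is induced from $H^i_{\rm dR}(X_M,D_M)\otimes_MB_{\rm dR}$, where $D_M=D\otimes_KM$.

### Earlier proofs

Theorem B is due to Faltings [F1]. Andreatta and Iovita deduce Theorem A from a Poincaré lemma and the acyclicity of $\mathcal O\mathbb B$ and its filtration, which is the subject of the separate paper [AB]. They then obtain Theorem B from étale Poincaré duality, filtered de Rham duality and a criterion of Colmez–Fontaine.

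The most direct later treatment I know is that of Tan–Tong [TT], on the pro-étale site. It redoes the computation of [AB] in an appendix and uses Scholze's primitive comparison theorem [S2]. For constant coefficients, Colmez–Nizioł [CN] replace duality by finiteness of étale cohomology and the theory of Banach–Colmez spaces.

Prismatic and $A_{\inf}$-cohomology give extensions of Theorem B to ramified bases, families and semistable reduction [GR, DDY]. These proofs first require a prismatic description of the local systems. I do not treat those extensions.

### What is new

The theorems and the plan "Poincaré lemma plus acyclicity" are those of [AI]. The contribution is a short argument for each of the three hard steps.

1. **Acyclicity (§3).** Taylor's formula gives a contracting homotopy in closed form that respects the filtration. It treats all degrees and all filtration steps at once. The closest earlier computation I know is Lodh's [L], which shows by induction on monomials that multiples of $t$ lie in the image of $\gamma-1$. Factoring $\gamma-1$ through a derivation is also used in [BMS, §12] and [CN].
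2. **Frobenius (§5.4).** We identify the comparison map with evaluation of crystals on $A_{\rm cris}$, a construction going back to Faltings [F1, F2]. Frobenius compatibility is then functoriality, and no period sheaves on products of charts are needed.
3. **The proper case (§6).** We use finiteness of étale cohomology, as [AI] and [CN] do. We deduce admissibility from it using only Tate twists and Fontaine's basic facts about $B_{\rm cris}$.

No result of [AI], [AB] or [TT] is assumed. Theorem A uses standard crystalline cohomology and the results (Q1)–(Q3) below. The additional inputs for Theorem B are stated in §§6–7.

## 2. Definitions and quoted results

### 2.1. Constants

Let $C$ be the completion of $\bar K$. We use Fontaine's notation $A_{\inf}$, $\theta$, $\xi$, $\varepsilon$, $t$, and put
$$\mu=[\varepsilon]-1,\qquad \pi=[\varepsilon^{1/p}]-1,\qquad \Lambda_n=A_{\rm cris}/p^n.$$
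Recall that $A_{\rm cris}/\mathrm{Fil}^s$ has no $p$-torsion, that $\mathrm{Fil}^1\Lambda_n$ is a nil ideal, and that $\mu^{p-1}\in pA_{\rm cris}$ [Fo, II, §5.2]. Since $v_p(j!)\le (j-1)/(p-1)$, we have
$$c_j:=\mu^{j-1}/j!\in \mathrm{Fil}^{j-1}A_{\rm cris}\qquad(j\ge1).\tag{1}$$
In particular $t/\mu=\sum(-1)^{j-1}(j-1)!\,c_j$ is a unit.

For $\alpha\in\mathbf Z[1/p]\setminus\mathbf Z$, the element $[\varepsilon^\alpha]-1$ divides $\mu$ in $A_{\inf}$, and the quotient lies in $\ker\theta$. It follows that both $\pi$ and $p$ are invertible in $\bigcup_mt^{-m}\mathrm{Fil}^mA_{\rm cris}$.

### 2.2. The site and its sheaves

An affine $U=\operatorname{Spf}R$ étale over $X$ is *small* if it has an étale map to $\operatorname{Spf}W\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$. The site $\mathfrak X$ has a basis of pairs $(U,Y)$, with $U$ small and $Y$ finite étale over $U_{\bar K}=\operatorname{Spec}(R\otimes_W\bar K)$. Its topology is generated by two kinds of coverings: étale coverings of $U$, with $Y$ pulled back, and finite étale coverings of $Y$. We write $\mathfrak U$ for the site of $U$.

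Let $S$ be the integral closure of $R$ in $\mathcal O(Y)$, and define
$$\theta:W_n(S/p)\to S/p^n,\qquad (s_0,\dots,s_{n-1})\mapsto\textstyle\sum p^i\tilde s_i^{\,p^{n-i}}.$$
Let $W$ act on $W_n(S/p)$ through $\varphi^{-n}$, so that $\theta$ is linear. Define $A_n(S)$ and $OA_n(S)$ as the divided power (PD) envelopes of $\ker\theta$ in $W_n(S/p)$ and in $R\otimes_WW_n(S/p)$, compatibly with the divided powers on $(p)$.

Both rings carry the PD filtration. The first has a Frobenius. The second has a connection $\nabla$, and a Frobenius once a Frobenius lift on $R$ is chosen.

Sheafifying gives towers $\mathbb A=(\mathbb A_n)$ and $\mathcal O\mathbb A=(\mathcal O\mathbb A_n)$, with transition maps given by restriction composed with Frobenius on Witt vectors. As in [AI], we form the inductive systems of towers
$$\mathcal O\mathbb B=(t^{-m}\mathcal O\mathbb A)_m,\qquad \mathrm{Fil}^r\mathcal O\mathbb B=(t^{-m}\mathrm{Fil}^{r+m}\mathcal O\mathbb A)_m,$$
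and likewise for $\mathbb B$. Here $t^{-m}$ denotes a Tate twist, and the transition maps are multiplication by $t$.

**Convention.** The cohomology of such a system, on a site or for a profinite group, is obtained by taking $R\lim_n$ and then $\operatorname{colim}_m$. On rings we write $OA=\lim OA_n$ and $OB=OA[1/t]$.

### 2.3. Quoted results

For small $U$, let $\bar R$ be the integral closure of $R$ in a universal cover of $U_{\bar K}$, with group $\Delta=\Delta_U$. If $U_{\bar K}$ is disconnected, everything is understood component by component. We also write $L$ for the representation of $\pi_1(U_M)$ attached to $L$. The subring
$$R_\infty=R\otimes_{W[T^{\pm1}]}\mathcal O_{\bar K}[T^{\pm1/p^\infty}]\subset\bar R$$
has group $\Gamma=\mathbf Z_p\gamma_1\oplus\dots\oplus\mathbf Z_p\gamma_d$, where $\gamma_i[T_j^\flat]=[\varepsilon]^{\delta_{ij}}[T_j^\flat]$.

An $A_{\inf}$-module is *almost zero* if it is killed by $[a]$ for all $a$ in the maximal ideal of $\mathcal O_C^\flat$. Such modules form a Serre subcategory. An almost zero module killed by a power of $p$ is killed by $\pi$.

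In (Q1) and (Q2), let $S=\bar R^H$ for a closed subgroup $H\subset\Delta$ fixing $R_\infty$.

**(Q1) Almost purity** [F2; S1, Theorem 7.9]. The completion of $S$ is perfectoid, and $S/a\to R\Gamma(H,\bar R/a)$ is an almost isomorphism for $0\ne a\in\mathcal O_{\bar K}$.

**(Q2) The period rings** [Br, §6.1]. The ring $W_n(S^\flat)$ is flat over $A_{\inf}/p^n$, and
$$A_n(S)=\Lambda_n\otimes_{A_{\inf}}W(S^\flat),\qquad OA_n(S)=A_n(S)\langle x_1,\dots,x_d\rangle,\qquad x_i=[T_i^\flat]/T_i-1.$$
Here the brackets denote PD polynomials. The ideal $\mathrm{Fil}^s$ is generated by the $\mathrm{Fil}^a\Lambda_n\cdot x^{[b]}$ with $a+|b|\ge s$. The ring $OA(\bar R)$ has no $p$-torsion or $t$-torsion.

**(Q3) The filtered isocrystal of a representation** [Br, §§5.2, 6.2, 7.2, 8.2, 8.3]. The ring $OB(\bar R)$ embeds in the relative de Rham ring $OB_{\rm dR}(\bar R)$, with the same graded pieces. The module $D_U=(L\otimes OB(\bar R))^{\pi_1(U_M)}$ is finite projective over $R[1/p]$. If
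$$D_U\otimes_R OB(\bar R)\xrightarrow{\ \sim\ }L\otimes OB(\bar R),\tag{2}$$
then the following also hold.

- Each Frobenius lift $F$ gives a horizontal isomorphism $F^*D_U\to D_U$. Different lifts are related by Taylor's formula.
- The module $D_{U,M}=D_U\otimes_KM$ equals $(L\otimes OB_{\rm dR}(\bar R))^{\pi_1(U_M)}$. Its filtration is finite and Griffiths transversal, has projective graded pieces, and satisfies
$$\operatorname{gr}D_{U,M}\otimes_{R\otimes M}\operatorname{gr}OB(\bar R)\xrightarrow{\ \sim\ }L\otimes\operatorname{gr}OB(\bar R).\tag{3}$$

By (3), this filtration commutes with étale localisation. Note that (Q3) concerns invariants only, not higher cohomology. It is the standard passage from a crystalline representation to its filtered $F$-isocrystal, which [AI] also quotes and which [F1] and [TT] build into their definitions.

## 3. The homotopy

We first record a base change formula. If $\operatorname{Spf}R'\to U$ is étale and $S$ is as in (Q2), then
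$$OA_n(S)\otimes_RR'=OA_n(S\otimes_RR')\quad\text{as filtered rings.}\tag{4}$$
Indeed, Frobenius is surjective on $S/p$. So for any PD thickening of $S/p^n$ killed by $p^n$, the formula defining $\theta$ gives the unique lift of $\theta$ to that thickening. Hence $OA_n(S)$ is the initial PD thickening of $S/p^n$ among $R/p^n$-algebras. By flatness, both sides of (4) have the corresponding property over $R'$.

For the torus itself, $A_n(R_\infty)$ has the $\Lambda_n$-basis $[T^\flat]^\alpha$, $\alpha\in\mathbf Z[1/p]^d$. Also $[T_i^\flat]=T_i(1+x_i)$, and $1+x_i$ is a unit. Using (4), we get for every small $U$
$$OA_n(R_\infty)=R\otimes_WN^{\otimes d},\qquad N=\bigoplus_{\alpha\in\mathbf Z[1/p]\cap[0,1)}\Lambda_n\langle x\rangle\,[T^\flat]^\alpha.\tag{5}$$
The tensor power is over $\Lambda_n$ and has the tensor product filtration. The generator $\gamma_i$ acts only on the $i$-th factor, by
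$$\gamma(x)=x+\mu(1+x),\qquad\gamma[T^\flat]^\alpha=[\varepsilon^\alpha][T^\flat]^\alpha.$$
Let $e:N\to\Lambda_n\subset N$ take the constant term of the summand $\alpha=0$.

**Lemma 1.** *There are $\Lambda_n$-linear maps $h:N\to N$, compatible as $n$ varies, such that*
$$(\gamma-1)h=\mu,\qquad h(\gamma-1)=\mu(1-e),\qquad h(\mathrm{Fil}^s)\subset\mathrm{Fil}^{s+1}.$$

*Proof.* Put $y=1+x$ and $\partial=d/dx$. Taylor's formula on $\Lambda_n\langle x\rangle$ reads $\gamma=\sum_{j\ge0}\mu^{[j]}y^j\partial^j$. Hence
$$\gamma-1=\mu\,w\,\partial,\qquad w=y\Big(1+\sum_{j\ge2}c_j\,y^{j-1}\partial^{j-1}\Big).$$
By (1), the last sum preserves the filtration. It does not raise degrees and its coefficients $c_j$ are nilpotent, so it is locally nilpotent. Thus $w$ is a filtered automorphism.

On the summand $\alpha=0$, put
$$h=\textstyle\int\circ\, w^{-1},\qquad\text{where }\int x^{[b]}=x^{[b+1]}.$$
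The identities follow from $\partial\int=1$ and $\int\partial=1-e$.

On a summand $\alpha\ne0$, put $q=[\varepsilon^\alpha]$ and $c=\mu/(q-1)\in\mathrm{Fil}^1A_{\rm cris}$. There
$$\gamma-1=(q-1)+q\mu w\partial=(q-1)(1+qc\,w\partial).$$
The operator $qc\,w\partial$ preserves the filtration. It is nilpotent because the scalar $c$ is nilpotent in $\Lambda_n$. Put $h=c\,(1+qc\,w\partial)^{-1}$. ∎

**Proposition 2.** *The modules $OB(R_\infty)$, $\mathrm{Fil}^rOB(R_\infty)$ and $\operatorname{gr}^rOB(R_\infty)$ have no higher $\Gamma$-cohomology. Their invariants are, respectively,*
$$(R\hat\otimes A_{\rm cris})[1/t],\qquad \operatorname{colim}_mt^{-m}(R\hat\otimes\mathrm{Fil}^{r+m}A_{\rm cris}),\qquad (R\hat\otimes C)\,t^r.$$

*Proof.* The cohomology is computed by the Koszul complex of the $\gamma_i-1$; call its differential $\delta$. For the module (5), this complex is $R\otimes[N\xrightarrow{\gamma-1}N]^{\otimes d}$. Extend $e$ by zero in degree one, and put
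$$\mathbf h=\sum_{i=1}^de^{\otimes(i-1)}\otimes h\otimes1^{\otimes(d-i)}.$$
Lemma 1 and a telescoping sum give
$$\delta\mathbf h+\mathbf h\delta=\mu(1-e^{\otimes d}),\qquad \mathbf h(\mathrm{Fil}^s)\subset\mathrm{Fil}^{s+1}.$$
Pass to the limit over $n$ and the colimit over $m$. Since $t/\mu$ is a unit, $\mathbf h/\mu$ is a filtration-preserving homotopy from the identity to $e^{\otimes d}$. The images of this projector are the three modules listed. ∎

## 4. From Galois cohomology to Faltings' site

The next lemma is well known [F2; AGT, Chapter VI]. We include a proof for the formal setting.

**Lemma 3.** *Let $P$ be an abelian presheaf on the pairs $(U,Y)$, with associated sheaf $P^\sharp$. Let $P(\bar R)$ be the colimit of $P(U,Y)$ along the universal cover. Then $R^iv_*P^\sharp$ is the sheaf associated with $U\mapsto H^i(\Delta_U,P(\bar R))$.*

*Proof.* We check the natural map on the stalk at a geometric point $x$ of $X$. Let $\mathcal C_x$ be the colimit of the finite étale sites of $U_{\bar K}$, over the small étale neighbourhoods $U$ of $x$. Let $P_x$ be the sheaf on $\mathcal C_x$ associated with $\operatorname{colim}_UP(U,-)$. Cohomology commutes with this colimit [SGA4, VI.8.7], so
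$$\operatorname{colim}_UH^i(\Delta_U,P(\bar R))=H^i(\mathcal C_x,P_x).$$

Both kinds of covering in $\mathfrak X$ induce coverings in $\mathcal C_x$, so $P^\sharp=0$ implies $P_x=0$. The exact functor $P\mapsto P_x$ therefore factors through an exact functor on sheaves. Thus $H^i(\mathcal C_x,P_x)$ is a $\delta$-functor of $P^\sharp$, equal to $(v_*P^\sharp)_x$ in degree zero.

It vanishes in positive degrees on an injective sheaf $I$, because $H^i(\Delta_U,I(\bar R))$ is a colimit of Čech cohomology groups of $I$. So it is the derived functor. ∎

**Proposition 4.** *For $U$ small and any lisse $L$,*
$$H^i(\Delta,L\otimes OB(\bar R))\xrightarrow{\sim}H^i(\mathfrak U,L\otimes\mathcal O\mathbb B).$$
*For $L=\mathbf Z_p$ these groups equal $H^i(\Gamma,OB(R_\infty))$. The same statements hold for $\mathrm{Fil}^r$ and $\operatorname{gr}^r$.*

*Proof.* Let $(S,G)$ be $(\bar R,\Delta)$, or $(R_\infty,\Gamma)$ if $L=\mathbf Z_p$. Put $P=L\otimes\mathrm{Fil}^sOA_n$. Let $U'=\operatorname{Spf}R'$ be étale over $U$. The map $R\to R'$ is regular, so $S\otimes_RR'$ is the integral closure of $R'$ in the pulled-back $G$-cover. We claim that
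$$H^i(G,P(S))\otimes_RR'\overset{(4)}=H^i(G,P(S\otimes_RR'))\longrightarrow H^i(\Delta_{U'},P(\bar R'))\tag{6}$$
is an almost isomorphism.

By Shapiro's lemma we may replace $S\otimes_RR'$ by a connected component $S'=(\bar R')^H$, and $G$ by its stabiliser. By Hochschild–Serre it then suffices to show that $P(S')\to R\Gamma(H,P(\bar R'))$ is an almost isomorphism.

By (Q2), on these two rings $P$ has the form $Q\otimes_{A_{\inf}}W((-)^\flat)$. Here $Q$ is killed by a power of $(p,\xi)$ and has trivial $H$-action. Flatness, dévissage and filtered colimits reduce us to $Q=\mathcal O_C/a$ with $a\mid p$. That case is (Q1), which proves the claim.

The left side of (6) is a quasi-coherent sheaf in $U'$, so it has no higher cohomology on $U$. Lemma 3 and the Leray spectral sequence now show that $H^i(G,P(S))\to H^i(\mathfrak U,P^\sharp)$ is an almost isomorphism. Its kernel and cokernel are therefore killed by $\pi$, for all $n$ and $s$.

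After $R\lim_n$, the kernel and cokernel are killed by a power of $\pi$. They vanish after $\operatorname{colim}_m$, since $\pi$ is then invertible, even on $\mathrm{Fil}^r$ (§2.1). The five lemma gives the case of $\operatorname{gr}^r$. ∎

## 5. Proof of Theorem A

From now on $L$ is crystalline.

### 5.1. The isocrystal

Proposition 4 in degree zero gives $D(U)=D_U$, which is projective. Applied to $L^\vee$, it shows that the inverse of $D\otimes\mathcal O\mathbb B\to L\otimes\mathcal O\mathbb B$ comes from an element of $L^\vee\otimes D_U\otimes OB(\bar R)$. Hence (2) holds, and all of (Q3) applies.

We shall need an integral model of $D$. Take $E_0\subset D$, and choose $m$ such that
$$E_0(U)\subset E'_U:=(L\otimes t^{-m}OA(\bar R))^{\pi_1(U_M)}$$
for each $U$ in a finite small covering. The module $E'_U\subset D_U$ is $p$-adically complete, so the open mapping theorem gives $E'_U\subset p^{-b}E_0(U)$ for some $b$. It is also stable under $\nabla$, which is topologically quasi-nilpotent on it by (Q2).

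Hence the subsheaf $E\subset D$ generated by $E_0$ under $\nabla$ is coherent and defines a crystal. It comes with a horizontal map $E\to v_*(L\otimes t^{-m}\mathcal O\mathbb A)$. By (Q3), for large $a$ the maps $p^a\varphi$ define a morphism of crystals $\Phi:F^*E\to E$, where $F$ is the absolute Frobenius of $X_k$.

### 5.2. Acyclicity

**Proposition 5.** *For small $U$ and $i>0$, the groups $H^i(\mathfrak U,L\otimes\mathcal O\mathbb B)$ and $H^i(\mathfrak U,L\otimes\mathrm{Fil}^r\mathcal O\mathbb B)$ vanish. Moreover*
$$\mathcal D=(E\hat\otimes_WA_{\rm cris})[1/t],\qquad\operatorname{gr}^r\mathcal D=\bigoplus_s(\operatorname{gr}^sD_M\hat\otimes_MC)\,t^{r-s}.\tag{7}$$

*Proof.* By Proposition 4 we may work with $\Delta$-cohomology. By (2), $L\otimes OB$ is a direct summand of a finite sum of copies of $OB$. By (3), $L\otimes\operatorname{gr}^rOB$ is a direct summand of a finite sum of modules $\operatorname{gr}^sOB$. These decompositions are given by finite matrices, so they respect the inductive systems.

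Propositions 2 and 4 therefore show that $L\otimes OB$ and $L\otimes\operatorname{gr}^rOB$ are acyclic, with invariants given by the right sides of (7).

Next, the map $H^0(L\otimes\mathrm{Fil}^r)\to H^0(L\otimes\operatorname{gr}^r)$ is onto. It is linear over $(R\hat\otimes A_{\rm cris})[1/p]$, so it suffices to lift the class of $zt^{r-s}$ for $z\in\mathrm{Fil}^sD_{U,M}$. Write $z=\sum z_l\otimes m_l$ with $z_l\in D_U$ and $m_l\in M$. Choose $b_l\in A_{\rm cris}[1/p]$ congruent to $m_l$ modulo a sufficiently high step of the filtration of $B_{\rm dR}$. Then $t^{r-s}\sum b_lz_l$ is a lift.

The long exact sequence now shows that $H^i(L\otimes\mathrm{Fil}^{r+1})\to H^i(L\otimes\mathrm{Fil}^r)$ is injective for all $i>0$ and all $r$. The colimit of these groups as $r\to-\infty$ is $H^i(L\otimes OB)=0$. So they all vanish. ∎

### 5.3. The isomorphism

The forms $\nabla x_i=-(1+x_i)\,d\log T_i$ are a basis of $OA_n(\bar R)\otimes\Omega^1_R$. So by (Q2),
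$$0\to\mathrm{Fil}^sA_n(\bar R)\to\mathrm{Fil}^{s-\bullet}OA_n(\bar R)\otimes\Omega_R^\bullet$$
is the augmented filtered de Rham complex of a PD polynomial algebra. It is exact by termwise integration. The corresponding complex of sheaves on $\mathfrak X$ is therefore exact. We obtain
$$R\Gamma(\mathfrak X,L\otimes\mathrm{Fil}^r\mathbb B)\xrightarrow{\sim}R\Gamma(\mathfrak X,L\otimes\mathrm{Fil}^{r-\bullet}\mathcal O\mathbb B\otimes\Omega^\bullet)\xleftarrow{\sim}R\Gamma(X,\mathrm{Fil}^{r-\bullet}\mathcal D\otimes\Omega^\bullet),\tag{8}$$
and the same without $\mathrm{Fil}$. The second arrow is an isomorphism by Proposition 5 and Leray, since cohomology on the noetherian $X$ commutes with $\operatorname{colim}_m$. This holds for the étale and the Zariski topology of $X$ alike.

Both arrows are canonical. They are compatible with change of $r$, with scalars and with $G_M$. A short exact sequence of crystalline $\mathbf Q_p$-sheaves is represented by one of lattices. It gives short exact sequences of all three complexes, the last by Proposition 5. So (8) commutes with connecting maps.

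### 5.4. Frobenius

Let $\mathcal S$ be the big crystalline site of $X_k$ over $\mathbf Z_p$, and let $u$ be its projection to the Zariski site of $X$. Consider the crystal $\mathcal K=E\otimes_WA_{\rm cris}$ with the map $\psi=\Phi\otimes\varphi:F^{-1}\mathcal K\to\mathcal K$. Its value on $X$ is $\mathcal K_X=E\hat\otimes A_{\rm cris}$.

We recall how crystalline and de Rham cohomology are identified [BO, 6.14 and §7]. The crystal $\mathcal K$ is resolved by its linearised de Rham complex $\mathcal L^\bullet$. The value of this complex on a thickening $Z\subset T$ is $\mathcal O_{T'}\otimes_{\mathcal O_X}\mathcal K_X\otimes\Omega^\bullet$, where $T'$ is the PD envelope of $Z$ in $T\times_WX$. If $\mathcal L^\bullet\to I^\bullet$ is an injective resolution, then the composite
$$\mathcal K_X\otimes\Omega^\bullet\to u_*\mathcal L^\bullet\to u_*I^\bullet$$
is a quasi-isomorphism.

Thus $H^i_{\rm cris}(X_k,\mathcal D)=H^i(\mathcal S,\mathcal K)[1/t]$. Its Frobenius is $p^{-a}$ times the map induced by $F$ and $\psi$. This is the map that [AI] writes out on a Čech covering.

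*Evaluation.* Call $(U,Y)$ *$n$-deep* if $R\to S/p^n$ lands in the image of $\theta:W_n(S/p)\to S/p^n$. Every object is covered by $n$-deep ones, because $\theta$ is onto for $\bar R$ and $R/p^n$ is a finitely generated $W$-algebra. For such an object, $T=\operatorname{Spec}A_n(S)$ is a PD thickening of the $X_k$-scheme $Z=\operatorname{Spec}((\operatorname{im}\theta)/p)$.

For an abelian sheaf $\mathcal G$ on $\mathcal S$, let $\rho\mathcal G$ be the tower of sheaves on $\mathfrak X$ associated with $(U,Y)\mapsto\mathcal G(Z\subset T)$. Evaluating sections gives a natural map $u_*\mathcal G\to v_*\rho\mathcal G$.

The scheme $T$ is affine, and $\mathcal K$ and the $\mathcal L^j$ are quasi-coherent on it. So $\rho\mathcal K\to\rho\mathcal L^\bullet\to\rho I^\bullet$ are quasi-isomorphisms. Hence $\Gamma(\mathcal S,I^\bullet)\to\Gamma(\mathfrak X,\rho I^\bullet)$ induces
$$\mathrm{ev}:H^i(\mathcal S,\mathcal K)\to H^i(\mathfrak X,\rho\mathcal K).$$

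For these thickenings, $T'=\operatorname{Spec}OA_n(S)$ by definition. So $\rho\mathcal L^\bullet=\mathcal O\mathbb A\otimes\mathcal K_X\otimes\Omega^\bullet$. Multiplication maps this complex to $L\otimes t^{-m}\mathcal O\mathbb A\otimes\Omega^\bullet$, and on horizontal sections it gives a map $\iota:\rho\mathcal K\to L\otimes\mathbb B$.

Apply the naturality of $u_*\to v_*\rho$ to $\mathcal L^\bullet\to I^\bullet$. It shows that the unfiltered isomorphism (8), read from right to left, is $\iota\circ\mathrm{ev}$ with $t$ inverted. It remains to check each factor.

*The map $\mathrm{ev}$.* The Frobenius of $A_n(S)$ lifts the absolute Frobenius of $Z$. If $f:Z\to X_k$ is the structure map, it is therefore a morphism $(Z\subset T,F\circ f)\to(Z\subset T,f)$ in $\mathcal S$. Restriction along it gives a map $\rho\mathcal G\to\rho F^{-1}\mathcal G$. This map is natural in $\mathcal G$ and compatible with $\Gamma(\mathcal S,\mathcal G)\to\Gamma(\mathcal S,F^{-1}\mathcal G)$.

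Extend $\psi$ to $F^{-1}I^\bullet\to I^\bullet$. We get compatible endomorphisms of $\Gamma(\mathcal S,I^\bullet)$, $\rho I^\bullet$ and $\rho\mathcal K$, so $\mathrm{ev}$ commutes with them.

*The map $\iota$.* We must see that $\iota$ carries this endomorphism of $\rho\mathcal K$ to $p^a\varphi$. This is an equality of sheaf maps, so we may check it on a small $U$ with a Frobenius lift. There the projections $T\leftarrow T'\to U$ commute with the lifts. So the endomorphism is the restriction of $\varphi\otimes\Phi\otimes\varphi$ on $\mathcal O\mathbb A\otimes E\otimes A_{\rm cris}$. The equality now follows from the definition of $\Phi$ as the restriction of $p^a\varphi$.

This proves Theorem A. ∎

## 6. Finiteness implies admissibility

Write $G=G_M$, $B=B_{\rm cris}$ and $B_e=B^{\varphi=1}$, and let $\chi$ be the cyclotomic character. We use two classical facts [Fo, II, 5.3.7 and III, §5.1].

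**(F1)** We have $B_{\rm dR}=B_e+B_{\rm dR}^+$ and $B_e\cap B_{\rm dR}^+=\mathbf Q_p$. The map $1-\varphi:\mathrm{Fil}^0B\to B$ is onto.

**(F2)** We have $(\operatorname{Frac}B)^G=K$. A nonzero element of $B$ that spans a $G$-stable $\mathbf Q_p$-line is a unit.

**Lemma 6.** *Let $H$ be a finite-dimensional $K$-vector space with a semilinear map $\varphi$ and a finite filtration on $H_M$. Suppose that the kernel $V$ and the cokernel $Q$ of*
$$1-\varphi:\mathrm{Fil}^0(H\otimes_KB)\to H\otimes_KB$$
*are finite-dimensional over $\mathbf Q_p$, and that $G$ acts continuously on $V$. Then $Q=0$, and $V\otimes B\to H\otimes B$ is a filtered isomorphism.*

*Proof.* **Step 1: a period that is moved.** Let $G_\infty=\ker\chi$, and let $G'\subset G_\infty$ be the subgroup acting trivially on $V$. For $j\ge1$, choose $b_j\in B_e$ with $b_j\equiv t^{-j}$ modulo $B_{\rm dR}^+$. We claim that some $b_j$ is not fixed by $G'$.

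By (F1), $\kappa_j(g)=\chi(g)^jg(b_j)-b_j$ is a continuous cocycle with values in $\mathbf Q_p(j)$. (It represents a Bloch–Kato exponential.) Suppose that it vanishes on $G_\infty$. It is then a coboundary, since $H^1(\chi(G),\mathbf Q_p(j))=0$. After changing $b_j$ by a constant, we get $b_jt^j\in B^G=K$. The congruence then forces $b_j=t^{-j}$, which is not in $B_e$.

So each $\kappa_j$ restricts to a nonzero homomorphism $G_\infty\to\mathbf Q_p$. Conjugation by $g$ multiplies it by $\chi(g)^j$, so these homomorphisms are linearly independent. But $G_\infty/G'$ is a compact subgroup of $\mathrm{GL}(V)$, hence topologically finitely generated. Only finitely many $\kappa_j$ can therefore vanish on $G'$. This proves the claim.

**Step 2: a basis $v_1,\dots,v_l$ of $V$ is independent over $B_{\rm dR}$.** Suppose $\sum z_iv_i=0$ with, say, $z_1\neq0$. The coordinates of the $v_i$ lie in the field $B_{\rm dR}^{G'}$, which contains $t$. So we may take all $z_i$ in this field, with $z_1=t^{-j}$ and $j$ as in Step 1.

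Write $z_i=a_i+y_i$ with $a_i\in B_e$, $y_i\in B_{\rm dR}^+$ and $a_1=b_j$. The element $\sum a_iv_i=-\sum y_iv_i$ is fixed by $\varphi$ and lies in $\mathrm{Fil}^0$. It therefore lies in $V$ and is fixed by $G'$. For $g\in G'$ we get
$$\sum(ga_i-a_i)v_i=0,\qquad ga_i-a_i=y_i-gy_i\in B_e\cap B_{\rm dR}^+=\mathbf Q_p.$$
Hence $gb_j=b_j$ for all $g\in G'$, a contradiction.

**Step 3: $V$ spans $H\otimes\operatorname{Frac}B$.** The span of $V$ is $G$-stable. By (F2), applied to its reduced echelon basis, it equals $H'\otimes\operatorname{Frac}B$ for a subspace $H'\subset H$. Since $V=\varphi V\subset\varphi(H')\otimes B$, we have $H'\subset\varphi(H')$. Comparing dimensions gives $H'=\varphi(H')$.

Now choose $j$ so large that $\mathrm{Fil}^jH_M=0$ and that $Q$ has no eigenvector with character $\chi^{-j}$. Let $f\in H$. Then $ft^{-j}$ maps to zero in $Q$, so
$$ft^{-j}=(1-\varphi)z\quad\text{for some }z\in\mathrm{Fil}^0(H\otimes B)\subset H\otimes\mathrm{Fil}^{1-j}B.$$
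For every $g\in G$ we have $\chi(g)^jgz-z\in V\subset H'\otimes B$. So the image of $t^jz$ in $(H/H')\otimes B$ is $G$-invariant. Its coordinates lie in $K\cap\mathrm{Fil}^1B=0$. Hence $z\in H'\otimes B$, and so $f\in H'$.

**Step 4: conclusion.** By Steps 2 and 3, the map $V\otimes B\to H\otimes B$ has a square matrix with nonzero determinant. This determinant spans a $G$-stable line, so it is a unit by (F2).

Clearly $V\otimes B_{\rm dR}^+\subset\mathrm{Fil}^0$. Conversely, let $\sum z_iv_i\in\mathrm{Fil}^0$, and write $z_i=a_i+y_i$ as before. Then $\sum a_iv_i\in V$, so $a_i\in\mathbf Q_p$ by Step 2, and $z_i\in B_{\rm dR}^+$. Multiplying by powers of $t$ shows that the two filtrations agree.

Finally, $Q=V\otimes\operatorname{coker}(1-\varphi:\mathrm{Fil}^0B\to B)=0$ by (F1). ∎

## 7. Proof of Theorem B

Put $H^i=H^i_{\rm cris}(X_k,D)$ and $V^i=H^i(\mathfrak X,L)[1/p]$.

**Step 1: the étale side.** Connected affinoids are $K(\pi,1)$ spaces for $p$-torsion coefficients [S2, Theorem 4.9]. So Lemma 3 identifies $R^iv_*(L/p^n)$ with the higher direct image from the étale site of the rigid space $X_C$. By Leray, and by the comparison of rigid and algebraic étale cohomology for proper varieties [H, Theorem 3.7.2],
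$$V^i=H^i_{\text{ét}}(X_{\bar K},L)[1/p].$$
This is a finite-dimensional continuous representation of $G_M$ [SGA4, XIV].

**Step 2: the crystalline side.** We show that
$$H^i(\mathfrak X,L\otimes\mathbb B)=H^i\otimes_KB,\tag{9}$$
and that the image of $H^i(\mathfrak X,L\otimes\mathrm{Fil}^r\mathbb B)$ is $\mathrm{Fil}^r(H^i\otimes B)$.

Give $\mathcal D'=D\otimes_KB$ the filtration induced from $D_M\otimes_MB_{\rm dR}$. The map $\mathcal D'\to\mathcal D$ is filtered by (Q3). Since $B$ surjects onto every $B_{\rm dR}/\mathrm{Fil}^s$,
$$\mathcal D'/\mathrm{Fil}^r=(D_M\otimes_MB_{\rm dR})/\mathrm{Fil}^r.\tag{10}$$
By (7), the map $\mathcal D'\to\mathcal D$ and its graded pieces are the natural maps from ordinary to completed tensor products.

Let $\mathcal G$ be a $p$-torsion-free coherent sheaf on $X$, and let $A$ be a complete torsion-free $W$-module. Since $X$ is proper, $R\Gamma(X,\mathcal G)$ is perfect, so $\mathcal G\otimes A$ and $\mathcal G\hat\otimes A$ have the same cohomology. The same holds over $\mathcal O_M$.

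Therefore $\mathcal D'\otimes\Omega^j\to\mathcal D\otimes\Omega^j$ and all its graded pieces induce isomorphisms on cohomology. The same follows for the quotients by $\mathrm{Fil}^r$, which are colimits of finite extensions of graded pieces, and hence for $\mathrm{Fil}^r$. With Theorem A this gives (9), compatibly with $\varphi$ and $G_M$.

The image of the cohomology of $\mathrm{Fil}^r$ is the kernel of the map to the cohomology of the quotient complex. By (10), it is the intersection of $H^i\otimes B$ with the image of
$$H^i\big(X,\mathrm{Fil}^r(D_M\otimes\Omega^\bullet\otimes_MB_{\rm dR})\big)\to H^i_M\otimes_MB_{\rm dR}.$$
Split the filtration of $B_{\rm dR}$ $M$-linearly in the finite range that matters. The complex on the left becomes a finite direct sum of the complexes $\mathrm{Fil}^s(D_M\otimes\Omega^\bullet)$, each tensored with the corresponding summand of $B_{\rm dR}$. So its image is $\sum_s\mathrm{Fil}^sH^i_M\otimes\mathrm{Fil}^{r-s}B_{\rm dR}$, as required.

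**Step 3: the fundamental exact sequence.** Put $A=\lim_nA_n(\bar R)$. For each $m\ge0$ there is an exact sequence [Ts, Theorem A3.26]
$$0\to\mathbf Z_p\,t^{\{m\}}\to\{z\in\mathrm{Fil}^mA:\varphi z\in p^mA\}\xrightarrow{1-p^{-m}\varphi}A\to0,$$
where $t^{\{m\}}$ is a fixed nonzero rational multiple of $t^m$.

So the complex of torsion-free modules $\mathbf Z_pt^m\to\mathrm{Fil}^mA\xrightarrow{p^m-\varphi}A$ has cohomology killed by a power of $p$ that depends only on $m$. The same then holds modulo $p^n$, uniformly in $n$, and hence for the associated towers of sheaves. Tensor with $Lt^{-m}$, take cohomology, invert $p$, and pass to the colimit over $m$. By (9) we get an exact sequence
$$\cdots\to V^i\to H^i(\mathfrak X,L\otimes\mathrm{Fil}^0\mathbb B)\xrightarrow{1-\varphi}H^i\otimes B\to V^{i+1}\to\cdots.\tag{11}$$

**Step 4: conclusion.** The natural map $H^i(\mathfrak X,L\otimes\mathrm{Fil}^0\mathbb B)\to H^i\otimes B$ is injective, by the following argument from [AI]. The map $1-\varphi$ factors through it, so its kernel lies in the image of $V^i$ and is finite-dimensional over $\mathbf Q_p$. But this kernel is also a vector space over $W(\bar k)[1/p]$, so it is zero.

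By Step 2, the middle arrow of (11) is therefore $1-\varphi:\mathrm{Fil}^0(H^i\otimes B)\to H^i\otimes B$. Its kernel is a quotient of $V^i$, and its cokernel embeds in $V^{i+1}$. So Lemma 6 applies in every degree.

All the cokernels vanish, so (11) identifies $V^i$ with the kernel. By Lemma 6 again,
$$V^i\otimes B\to H^i(\mathfrak X,L\otimes\mathbb B)=H^i\otimes B$$
is a filtered isomorphism. It is induced by $L\to L\otimes\mathbb B$ and Theorem A, so it commutes with $\varphi$, with $G_M$ and with connecting maps. ∎

## References

[AB] F. Andreatta, O. Brinon, *Acyclicité géométrique de $B_{\rm cris}$*, Comment. Math. Helv. 88 (2013).

[AGT] A. Abbes, M. Gros, T. Tsuji, *The $p$-adic Simpson correspondence*, Ann. of Math. Studies 193 (2016).

[AI] F. Andreatta, A. Iovita, *Comparison isomorphisms for smooth formal schemes*, J. Inst. Math. Jussieu 12 (2013); arXiv:1212.3813.

[BMS] B. Bhatt, M. Morrow, P. Scholze, *Integral $p$-adic Hodge theory*, Publ. Math. IHÉS 128 (2018).

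[BO] P. Berthelot, A. Ogus, *Notes on crystalline cohomology*, Princeton (1978).

[Br] O. Brinon, *Représentations $p$-adiques cristallines et de de Rham dans le cas relatif*, Mém. Soc. Math. Fr. 112 (2008).

[CN] P. Colmez, W. Nizioł, *Syntomic complexes and $p$-adic nearby cycles*, Invent. Math. 208 (2017).

[DDY] H. Diao, Z. Duan, Z. Yao, *Logarithmic $A_{\inf}$-cohomology, Part II*, arXiv:2609.07737.

[F1] G. Faltings, *Crystalline cohomology and $p$-adic Galois-representations*, in Algebraic analysis, geometry, and number theory, Johns Hopkins (1989).

[F2] G. Faltings, *Almost étale extensions*, Astérisque 279 (2002).

[Fo] J.-M. Fontaine, Exposés II and III in *Périodes $p$-adiques*, Astérisque 223 (1994).

[GR] H. Guo, E. Reinecke, *A prismatic approach to crystalline local systems*, Invent. Math. 236 (2024).

[H] R. Huber, *Étale cohomology of rigid analytic varieties and adic spaces*, Vieweg (1996).

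[L] R. Lodh, *Almost étale extensions of Fontaine rings and log-crystalline cohomology in the semi-stable reduction case*, arXiv:1310.5027.

[S1] P. Scholze, *Perfectoid spaces*, Publ. Math. IHÉS 116 (2012).

[S2] P. Scholze, *$p$-adic Hodge theory for rigid-analytic varieties*, Forum Math. Pi 1 (2013).

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269, 270, 305.

[Ts] T. Tsuji, *$p$-adic étale cohomology and crystalline cohomology in the semi-stable reduction case*, Invent. Math. 137 (1999).

[TT] F. Tan, J. Tong, *Crystalline comparison isomorphisms in $p$-adic Hodge theory: the absolutely unramified case*, Algebra Number Theory 13 (2019).
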